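\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[width=5.65in,height=7.8in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{{\rm d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OSigma}{\overline{\Sigma}}
\newcommand{\om}{\widetilde{\Omega}}
\newcommand{\OB}{\overline{B}}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Pf}{Pf}

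\begin{document}

\title{Critical points and tameness of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22, Secondary 13C14, 52C35.}
\keywords{hyperplane arrangement, master function, tame arrangement,
critical set}

\begin{abstract}
Cohen, Denham, Falk and Varchenko showed that the variety of critical
points of a tame arrangement is Cohen--Macaulay, and is resolved by a
complex of logarithmic forms. They asked whether the first statement has
a converse, and whether the second holds for every arrangement. We answer
both questions in the negative, and we find the correct converse. An
arrangement is tame if and only if the variety of critical points is
Cohen--Macaulay for every arrangement obtained from one of its
localizations by adding generic hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

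Let $\A$ be a central, essential arrangement of $n$ hyperplanes in
$V=\C^\ell$, defined by linear forms $f_1,\dots,f_n$, and let $M$ be its
complement. A vector of weights $\lambda\in\C^n$ gives a master function
$\Phi_\lambda=\prod_i f_i^{\lambda_i}$, whose critical points are the
zeros of
\[
\omega_\lambda=\sum_{i=1}^n\lambda_i\frac{\d f_i}{f_i}.
\]
The \emph{variety of critical points} $\OSigma(\A)$ is the closure in
$V\times\C^n$ of the set of pairs $(x,\lambda)\in M\times\C^n$ with
$\omega_\lambda(x)=0$. We always give it the reduced structure.

Cohen, Denham, Falk and Varchenko \cite{CDFV} used this variety to relate
resonance to the dimension of critical sets. It is the zero set of the
\emph{logarithmic ideal} $I$ in the coordinate ring $S$ of $V\times\C^n$,
and $S/I$ is the top cohomology of a complex $\K(\A)$ of logarithmic
forms. Their analysis requires $\A$ to be \emph{tame}, a bound on the
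projective dimensions of the modules of logarithmic forms which goes back
to Orlik and Terao \cite{OT95}. For tame $\A$ they prove that $\K(\A)$
resolves $S/I$, that $I$ is prime, and that $\OSigma(\A)$ is
Cohen--Macaulay. They ask whether the Cohen--Macaulay property implies
tameness \cite[\S1]{CDFV}, and whether $\K(\A)$ is a resolution for every
arrangement \cite[Example~5.3]{CDFV}.

The same objects occur in several other settings. Denham, Garrousian and
Schulze \cite{DGS} recovered the characteristic polynomial from the class
of $\OSigma(\A)$, and Walther \cite{Wa} studied a related complex in the
theory of $D$-modules. In algebraic statistics $\OSigma(\A)$ is the
likelihood correspondence, and its coordinate ring is a Rees algebra
\cite{KKMSW}; see also \cite{NS} for Jacobian ideals. From this point of
view $\K(\A)$ is an approximation complex in the sense of Herzog, Simis
and Vasconcelos \cite{HSV}, and tameness is their sliding depth condition.
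Cai, Chen, Zeng and Zhang \cite{CCZZ} recently gave a homological
criterion for tameness in the setting of Solomon--Terao algebras.

The purpose of this note is to determine what the geometry of
$\OSigma(\A)$ says about tameness. We find a non-tame arrangement whose
variety of critical points is Gorenstein (Example~\ref{ex:ER}). However,
the Cohen--Macaulay property is lost as soon as a generic hyperplane is
added to it (Example~\ref{ex:generic}). Our main result,
Theorem~\ref{thm:main}, shows that this instability characterizes
non-tame arrangements: $\A$ is tame if and only if $\OSigma(\B)$ is
Cohen--Macaulay whenever $\B$ is obtained from a localization of $\A$ by
adding generic hyperplanes.

As for the second question, $\K(\A)$ is a resolution in rank at most $4$
(Proposition~\ref{prop:acyclic}). In every rank $\ell\geq7$ it can fail
to be one, and it can have cohomology in about a third of all degrees
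(Example~\ref{ex:parallel}).

These results are limited in scope. They concern the hypothesis of
\cite{CDFV}, and fall short of a new relation between critical sets and
resonance. If the first question is asked for the scheme defined by $I$
instead of the variety, we answer it (positively) only when $\K(\A)$ is a
resolution; see Theorem~\ref{thm:CM}.

The main theorem is proved in two steps. After some reductions in
\S\ref{sec:complex}, we dualize the logarithmic complex in
\S\ref{sec:duality}. This shows that the Cohen--Macaulay property forces
certain products to vanish in the cohomology of the sheaves of
logarithmic forms. In \S\ref{sec:generic} we use residues along generic
hyperplanes to produce nonzero products from any failure of tameness. The
examples are in \S\ref{sec:examples}; none needs a computer.

\section{The logarithmic complex}\label{sec:complex}

\subsection{Notation}
Let $R=\C[V]$, with homogeneous maximal ideal $\m$. Put
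$C=\C[a_1,\dots,a_n]$, $S=R\otimes C$ and $Q=\prod_i f_i$. Unadorned
tensor products are over $\C$. We write $\der(\A)$ and $\Omega^p(\A)$ for
the modules of logarithmic derivations and $p$-forms \cite[Chapter~4]{OT}.
They are reflexive graded $R$-modules. The arrangement is \emph{tame} if
$\pd_R\Omega^p(\A)\leq p$ for all $p$. By reflexivity, this holds
whenever $\ell\leq3$.

Let $\omega_{\mathbf a}=\sum_i a_i\,\d f_i/f_i$, and define
\[
\K(\A)=\big(\Omega^\bullet(\A)\otimes C,\ \omega_{\mathbf a}\wedge\big),
\qquad
I=\big(\langle\theta,\omega_{\mathbf a}\rangle\colon
\theta\in\der(\A)\big)\subseteq S.
\]
Up to a shift of degrees, $H^\ell(\K(\A))=S/I$. We call $\K(\A)$
\emph{acyclic} if it has no other cohomology. We shall use the following
results.

\begin{theorem}[{\cite[2.9, 2.10, 3.5, 3.7, 3.8]{CDFV}}]\label{thm:CDFV}
For every $\A$, the zero set of $I$ is $\OSigma(\A)$, which is
irreducible of dimension $n$. If $\A$ is tame, then $\K(\A)$ is acyclic,
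$I$ is prime, and $S/I$ is Cohen--Macaulay.
\end{theorem}

We put $B=S/I$ and $\OB=S/\sqrt I$, so that $\OB$ is the coordinate ring
of $\OSigma(\A)$.

\subsection{Removing the Euler derivation}\label{ss:euler}
Let $\theta_E$ be the Euler derivation. Set $d=\ell-1$ and $z=f_n$. Let
$\Omega_0^p\subseteq\Omega^p(\A)$ be the kernel of contraction with
$\theta_E$. Then
\[
\Omega^p(\A)=\Omega_0^p\oplus\frac{\d z}{z}\wedge\Omega_0^{p-1},
\]
so $\A$ is tame if and only if $\pd_R\Omega_0^p\leq p$ for all $p$. Put
\[
\alpha_i=\d\log(f_i/z)\in\Omega^1_0,\qquad
\omega_0=\sum_{i<n}a_i\alpha_i,\qquad
C_0=\C[a_1,\dots,a_{n-1}],\qquad S_0=R\otimes C_0.
\]
Let $\ZZ=\ZZ(\A)$ be the complex
$(\Omega_0^\bullet\otimes C_0,\omega_0\wedge)$, with
$\Omega_0^p\otimes C_0$ placed in homological degree $d-p$.

We have $\omega_{\mathbf a}=\omega_0+\sigma\,\d z/z$, where
$\sigma=\sum_i a_i$, and $C=C_0[\sigma]$. Thus $\K(\A)$ is the tensor
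product of $\ZZ$ with the Koszul complex of $\sigma$ on $\C[\sigma]$, and
\begin{equation}\label{eq:KZ}
H^{\ell-i}(\K(\A))\cong H_i(\ZZ).
\end{equation}
In particular $B=S_0/I_0$, where $I_0$ is generated by the elements
$\langle\theta,\omega_0\rangle$. The ideal $I_0$ has codimension $d$.

Suppose that $\ell\geq2$. The sheaf $\om^p(\A)$ on $\P V=\P^d$ associated
with $\Omega_0^p$ is the sheaf of logarithmic $p$-forms along the
projective arrangement; see \cite{DS}. Write
$H^i_*(\om^p(\A))=\bigoplus_kH^i(\P V,\om^p(\A)(k))$. For $i\geq1$ this is
the local cohomology module $H^{i+1}_\m(\Omega_0^p)$. By local duality,
\begin{equation}\label{eq:duality}
H^i_*(\om^p(\A))\ \text{ is the graded dual of }\
\Ext_R^{d-i}(\Omega_0^p,R)\qquad(i\geq1),
\end{equation}
up to a shift, and this identification is functorial. Since $\Omega_0^p$
has depth at least $2$, it follows that
\begin{equation}\label{eq:tame}
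\A\text{ is tame}\iff H^i_*(\om^p(\A))=0
\text{ whenever $i\geq1$ and $i+p<d$.}
\end{equation}

\subsection{Localizations}
For a flat $X$, we regard the localization $\A_X$ as an essential
arrangement in $V/X$. We call it \emph{proper} if $X\neq0$. Let
$U_X\subseteq V$ be the complement of the hyperplanes which do not
contain $X$. The sets $U_X$ with $X\neq0$ cover $V\setminus\{0\}$.

Choose a splitting $V=V/X\times X$. Over $U_X$ we have
\begin{equation}\label{eq:product}
\Omega^\bullet(\A)=\Omega^\bullet(\A_X)\otimes\Omega^\bullet_{\C[X]/\C}.
\end{equation}
Hence, for fixed $e\geq0$, the inequalities $\pd\Omega^p(\A)\leq p+e$
hold over $U_X$ for all $p$ if and only if they hold for $\A_X$. In
particular, localizations of tame arrangements are tame. The next lemma
is a variant of the change of variables in \cite[\S3.3]{CDFV}.

\begin{lemma}\label{lem:local}
Over $U_X$, the homology of $\ZZ(\A)$ is obtained from that of
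$\ZZ(\A_X)$ by adjoining polynomial variables and localizing. The same is
true of the ring $B$.
\end{lemma}

\begin{proof}
Number the hyperplanes so that $\A_X$ is defined by $f_1,\dots,f_m$, the
forms $u_j=f_j$ for $j\leq k$ are a basis of $(V/X)^*$, and the forms
$y_j=f_{m+j}$ for $j\leq\ell-k$ complete them to a basis of $V^*$. Over
$U_X$, write
\[
\sum_{i>m}a_i\frac{\d f_i}{f_i}=\sum_jb_j\,\d u_j+\sum_jc_j\,\d y_j.
\]
The $b_j$ and the differences $c_j-a_{m+j}/y_j$ are linear in the
variables $a_i$ with $i>m+\ell-k$, and their coefficients are regular on
$U_X$. So we may use $a_j+b_ju_j$ in place of $a_j$ for $j\leq k$, and
$c_j$ in place of $a_{m+j}$, as coordinates on $U_X\times\C^n$.

In these coordinates $\omega_{\mathbf a}$ is the sum of the universal
form of $\A_X$ and $\sum_jc_j\,\d y_j$. By \eqref{eq:product}, $\K(\A)$
is then the tensor product of $\K(\A_X)$ with the Koszul complex of the
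variables $c_j$. Now apply \eqref{eq:KZ}.
\end{proof}

The same calculation for $X=V$ shows that $B$ is reduced over $M$.
Therefore, if $B$ is Cohen--Macaulay, then $B=\OB$.

\section{Duality and acyclicity}\label{sec:duality}

In this section we compare the depth of $B$ and of $\OB$ with that of the
modules $\Omega_0^p$. We also compute the homology of $\ZZ$ for a parallel
connection.

\subsection{The dual complex}
We regard $R$ as the $S_0$-module $S_0/(a_1,\dots,a_{n-1})$. Let
\[
\alpha_i^*\colon\Ext^q_R(\Omega_0^{p+1},R)\to\Ext^q_R(\Omega_0^p,R)
\]
be the map induced by multiplication by $\alpha_i$.

\begin{lemma}\label{lem:ext}
For every $j$, the hyper-Ext module of $\ZZ$ decomposes as
\[
\Ext^j_{S_0}(\ZZ,R)=\bigoplus_p\Ext_R^{j-d+p}(\Omega_0^p,R).
\]
The image of $\Ext^j_{S_0}(\ZZ,S_0)$ in this module is killed by each
$\alpha_i^*$.
\end{lemma}

\begin{proof}
Let $(J^\bullet,\partial)$ be an injective resolution of the $R$-module
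$R$. We have $\Ext_{S_0}(\Omega_0^p\otimes C_0,-)=\Ext_R(\Omega_0^p,-)$,
and $J^q\otimes C_0$ is injective over $R$. So
$\Ext_{S_0}(\ZZ,S_0)$ is the cohomology of
\[
\Hom_R(\Omega_0^\bullet,J^\bullet)\otimes C_0,
\quad\text{with differential}\quad
\partial\pm\sum_ia_i\alpha_i^*.
\]
Setting all $a_i$ equal to zero gives a complex which computes
$\Ext_{S_0}(\ZZ,R)$. This proves the first claim. If
$\xi_0+\sum_ia_i\xi_i+\cdots$ is a cocycle, then the coefficient of $a_i$
in the cocycle condition reads $\partial\xi_i\pm\alpha_i^*\xi_0=0$. This
proves the second.
\end{proof}

\subsection{The logarithmic ideal}
The next two statements are adaptations of standard facts about
approximation complexes \cite{HSV}. The first is the acyclicity lemma of
Peskine and Szpiro \cite{PS}, applied to $\ZZ$ instead of $\K(\A)$.

\begin{proposition}\label{prop:acyclic}
If $\pd_R\Omega^p(\A)\leq p+1$ for all $p$, then $\K(\A)$ is acyclic. In
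particular, $\K(\A)$ is acyclic if $\ell\leq4$.
\end{proposition}

\begin{proof}
The hypothesis passes to localizations. By induction on the rank and
Lemma~\ref{lem:local}, the modules $H_i(\ZZ)$ with $i>0$ are killed by a
power of $\m$. The term of $\ZZ$ in homological degree $i=d-p$ has
$\m$-depth at least $\ell-p-1=i$. Hence the local hypercohomology
$\mathbb H^{-i}_\m(\ZZ)$ vanishes for all $i>0$.

If $i>0$ were the largest index with $H_i(\ZZ)\neq0$, we would have
\[
\mathbb H^{-i}_\m(\ZZ)=H^0_\m(H_i(\ZZ))=H_i(\ZZ)\neq0,
\]
a contradiction. For the last claim, $\Omega^0(\A)$ is free, and a
reflexive module has projective dimension at most $2$ when $\ell\leq4$.
\end{proof}

\begin{theorem}\label{thm:CM}
An arrangement $\A$ is tame if and only if $\K(\A)$ is acyclic and $S/I$
is Cohen--Macaulay. In rank at most $4$, it is tame if and only if $S/I$
is Cohen--Macaulay.
\end{theorem}

\begin{proof}
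One direction is Theorem~\ref{thm:CDFV}. Conversely, suppose that $\ZZ$
resolves $B$ and that $\pd_{S_0}B=d$. Then $\Ext^j_{S_0}(\ZZ,R)=0$ for
$j>d$. By Lemma~\ref{lem:ext}, $\Ext_R^q(\Omega_0^p,R)=0$ for $q>p$, so
$\A$ is tame. The last claim follows from
Proposition~\ref{prop:acyclic}.
\end{proof}

\subsection{The reduced variety}
In general $\ZZ$ resolves neither $B$ nor $\OB$. The Cohen--Macaulay
property of $\OB$ nevertheless imposes a condition on the logarithmic
forms, which involves their multiplicative structure.

\begin{proposition}\label{prop:obstruction}
Suppose that all proper localizations of $\A$ are tame, and that
$\OSigma(\A)$ is Cohen--Macaulay. If $i\geq1$ and $i+p=d-1$, then the
multiplication maps
\[
\alpha_j\wedge\colon H^i_*(\om^p(\A))\longrightarrow H^i_*(\om^{p+1}(\A))
\]
are zero for all $j$.
\end{proposition}

\begin{proof}
Let $\T$ be the kernel of the surjection of complexes $\ZZ\to\OB$. It
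lies in nonnegative homological degrees. By Lemma~\ref{lem:local} and
Theorem~\ref{thm:CDFV}, it is exact over $V\setminus\{0\}$, so its
homology is killed by a power of $\m$. Since $\m$ contains an $R$-regular
sequence of length $\ell$, we have $\Ext^q_{S_0}(H_k(\T),R)=0$ for all $k$
and all $q<\ell$. Hence $\Ext^d_{S_0}(\T,R)=0$, and the map
\[
\Ext^d_{S_0}(\OB,R)\to\Ext^d_{S_0}(\ZZ,R)
\]
is onto.

Since $\OB$ is Cohen--Macaulay of codimension $d$, it has projective
dimension $d$. So $\Ext^d_{S_0}(\OB,S_0)\to\Ext^d_{S_0}(\OB,R)$ is onto as
well. The composite of these two surjections factors through
$\Ext^d_{S_0}(\ZZ,S_0)$. By Lemma~\ref{lem:ext}, each map
\[
\alpha_j^*\colon\Ext_R^{p+1}(\Omega_0^{p+1},R)\to
\Ext_R^{p+1}(\Omega_0^p,R)
\]
is therefore zero. As $d-i=p+1$, the claim follows from
\eqref{eq:duality}.
\end{proof}

\subsection{Parallel connections}
Let $\A_1$ and $\A_2$ be arrangements in $V_1$ and $V_2$, each with a
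distinguished defining form $z$. Their \emph{parallel connection}
$\A_1*\A_2$ is the union of their pullbacks to the fibre product
$V_1\times_\C V_2$ over $z$. Its decone is the product of the two decones,
as in the work of Eschenbrenner and Falk \cite{EF}. It has rank
$\ell_1+\ell_2-1$, and $n_1+n_2-1$ hyperplanes.

\begin{theorem}\label{thm:kunneth}
The complexes $\ZZ(\A_k)$ consist of flat $\C[z]$-modules, and
\[
\ZZ(\A_1*\A_2)\cong\ZZ(\A_1)\otimes_{\C[z]}\ZZ(\A_2).
\]
Consequently, if $\ZZ(\A_2)$ resolves $B_2$, there are exact sequences
\[
0\to H_i(\ZZ(\A_1))\otimes_{\C[z]}B_2\to H_i(\ZZ(\A_1*\A_2))\to
\tor_1^{\C[z]}\big(H_{i-1}(\ZZ(\A_1)),B_2\big)\to0.
\]
\end{theorem}

\begin{proof}
We first rewrite $\ZZ(\A)$ for an arbitrary $\A$. Let $P$ be the module
of polynomial polyvector fields $\theta$ on $V$ with
$\iota_{\d z}\theta=0$. Let $D$ be the kernel of
\begin{equation}\label{eq:poly}
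P\longrightarrow\bigoplus_{i<n}P/f_iP,\qquad
\theta\longmapsto(\iota_{\d f_i}\theta)_i.
\end{equation}
A form $\eta$ is logarithmic if and only if $Q\eta$ is polynomial and
$f_i$ divides $\d f_i\wedge Q\eta$ for each $i$. It follows that
\[
\theta\longmapsto
\iota_{\theta_E\wedge\theta}(\d x_1\wedge\dots\wedge\d x_\ell/Q)
\]
identifies the $i$-vector fields in $D$ with $\Omega_0^{d-i}$. Up to
signs, it identifies $\ZZ(\A)$ with $D\otimes C_0$, with differential
$\sum_{i<n}a_if_i^{-1}\iota_{\d f_i}$. No $f_i$ with $i<n$ is a multiple
of $z$. So \eqref{eq:poly} shows that $P$, $D$ and $P/D$ are torsion-free,
hence flat, over $\C[z]$.

For $\A=\A_1*\A_2$ we have $P=P_1\otimes_{\C[z]}P_2$. By flatness,
\[
D=(D_1\otimes_{\C[z]}P_2)\cap(P_1\otimes_{\C[z]}D_2)
=D_1\otimes_{\C[z]}D_2.
\]
The ring $C_0$ is the tensor product of the two corresponding rings, and
the differential is the sum of the two differentials. This proves the
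isomorphism. The exact sequences are the K\"unneth formula over the
principal ideal domain $\C[z]$.
\end{proof}

\section{Generic hyperplanes detect tameness}\label{sec:generic}

We call a hyperplane \emph{generic} for $\A$ if it contains no nonzero
flat of $\A$. A \emph{generic extension} of $\A$ is an arrangement
obtained by adding $m\geq0$ hyperplanes in turn, each generic for the
arrangement built so far. The goal of this section is the following
theorem.

\begin{theorem}\label{thm:main}
For an arrangement $\A$, the following are equivalent.
\begin{enumerate}
\item $\A$ is tame.
\item For every generic extension $\B$ of every localization of $\A$, the
logarithmic ideal of $\B$ defines a Cohen--Macaulay ring.
\item For every generic extension $\B$ of every localization of $\A$, the
variety $\OSigma(\B)$ is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

We first describe how logarithmic forms restrict to a generic hyperplane
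$H$; compare \cite{DS}. Let $\A^H$ be the arrangement induced on $H$. By
\eqref{eq:product}, near each point of $\P H$ the projective arrangement
is the product of $\A^H$ with a line, whose coordinate is an equation of
$H$. This gives exact sequences
\begin{gather}
0\to\om^p(\A)(-1)\to\om^p(\A)\to\om^p(\A)|_{\P H}\to0,\label{eq:s1}\\
0\to\om^{p-1}(\A^H)(-1)\to\om^p(\A)|_{\P H}\to\om^p(\A^H)\to0,
\label{eq:s2}\\
0\to\om^p(\A)\to\om^p(\A\cup\{H\})\to\om^{p-1}(\A^H)\to0.\label{eq:s3}
\end{gather}
The second comes from the conormal sequence. The last map in the third is
the residue along $H$.

For an integer $k$, say that $\A$ is \emph{tame below $k$} if
\[
H^i(\om^p(\A)(j))=0\quad\text{whenever $i\geq1$, $i+p<d$ and $j<k$.}
\]
By \eqref{eq:tame}, $\A$ is tame if and only if it is tame below every
$k$.

\begin{lemma}\label{lem:lefschetz}
Suppose that $\A$ is tame below $k$ and that $H$ is generic. Then $\A^H$
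is tame below $k$, and the restriction map
\[
H^i(\om^p(\A)(k))\to H^i(\om^p(\A^H)(k))
\]
is injective for $i\geq1$ and $i+p<d$.
\end{lemma}

\begin{proof}
Let $i\geq1$, $i+p<d-1$ and $j<k$. By \eqref{eq:s1} we have
$H^i(\om^p(\A)|_{\P H}(j))=0$. By \eqref{eq:s2}, the group
$H^i(\om^p(\A^H)(j))$ therefore embeds in $H^{i+1}(\om^{p-1}(\A^H)(j-1))$.
The first claim follows by induction on $p$.

Now let $i\geq1$ and $i+p<d$. The restriction map is the composite of
maps induced by \eqref{eq:s1} and \eqref{eq:s2}. Their kernels are
quotients of $H^i(\om^p(\A)(k-1))$ and of $H^i(\om^{p-1}(\A^H)(k-1))$. The
former vanishes by hypothesis, and the latter by the first claim.
\end{proof}

\begin{proposition}\label{prop:stable}
Generic extensions of tame arrangements are tame.
\end{proposition}

\begin{proof}
We may assume that $\ell\geq4$ and that a single hyperplane $H$ is added.
By Lemma~\ref{lem:lefschetz}, $\A^H$ is tame. If $i\geq1$ and $i+p<d$,
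then $H^i_*$ vanishes on both outer terms of \eqref{eq:s3}, and hence on
the middle term. Now use \eqref{eq:tame}.
\end{proof}

In the other direction, we use generic hyperplanes to move an obstruction
to tameness into the degree where Proposition~\ref{prop:obstruction}
applies.

\begin{proposition}\label{prop:unstable}
Suppose that $\A$ is not tame, but all of its proper localizations are.
Then there is an integer $m$, with $1\leq m\leq\ell-3$, such that
$\OSigma(\B)$ fails to be Cohen--Macaulay for every generic extension
$\B$ of $\A$ by $m$ hyperplanes.
\end{proposition}

\begin{proof}
Since the proper localizations are tame, the modules
$\Ext^q_R(\Omega_0^p,R)$ with $q>p$ have finite length. By
\eqref{eq:duality}, the groups in \eqref{eq:tame} are finite-dimensional.
They are not all zero. So there is an integer $k$ such that $\A$ is tame
below $k$, together with a nonzero class
\[
\eta\in H^i(\om^p(\A)(k)),\qquad i\geq1,\quad i+p<d.
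\]
Here $p\geq1$, because line bundles on $\P^d$ have no intermediate
cohomology. Put $m=d-i-p$, so that $1\leq m\leq\ell-3$.

Let $\B$ be a generic extension by hyperplanes with equations
$h_1,\dots,h_m$, and let $\Lambda$ be their intersection. Then
$\P\Lambda$ has dimension $i+p$. Applying Lemma~\ref{lem:lefschetz} $m$
times, we find that
\begin{equation}\label{eq:nonzero}
\eta|_{\P\Lambda}\neq0\quad\text{in }H^i(\om^p(\A^\Lambda)(k)).
\end{equation}

Keep $z$ as the distinguished form of $\B$, and put
$\beta_j=\d\log(h_j/z)$. Consider the composite
\[
\om^p(\A)\xrightarrow{\ \beta_m\wedge\dots\wedge\beta_1\wedge\ }
\om^{p+m}(\B)\longrightarrow\om^p(\A^\Lambda),
\]
in which the second map is the iterated residue along $h_1,\dots,h_m$.
Expand the product of the $\beta_j$. A term which contains $\d\log z$ has
no pole along one of the new hyperplanes, and so has iterated residue
zero. Thus the composite is the restriction map, up to sign. By
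\eqref{eq:nonzero}, the class
\[
\zeta=\beta_{m-1}\wedge\dots\wedge\beta_1\wedge\eta
\in H^i(\om^{p+m-1}(\B)(k))
\]
satisfies $\beta_m\wedge\zeta\neq0$. Note that $i+(p+m-1)=d-1$.

Each proper localization of $\B$ is the product of a proper localization
of $\A$ with a Boolean arrangement. Its module of logarithmic $q$-forms is
a direct sum of modules extended from $\Omega^{q'}(\A_X)$ with $q'\leq q$,
so it is tame. Proposition~\ref{prop:obstruction} now shows that
$\OSigma(\B)$ is not Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\A$ is tame, then so are its localizations. By
Proposition~\ref{prop:stable}, so are their generic extensions. Hence (1)
implies (2), by Theorem~\ref{thm:CDFV}. The remark after
Lemma~\ref{lem:local} shows that (2) implies (3). If $\A$ is not tame,
choose a non-tame localization of least rank.
Proposition~\ref{prop:unstable} applies to it, so (3) fails.
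\end{proof}

\section{Examples and Counterexamples}\label{sec:examples}

All of the examples are built from the arrangement $\E$ of nine
hyperplanes in $\C^4$ defined by
\[
x_i\pm x_4\quad(1\leq i\leq3),\qquad x_i+x_j\quad(1\leq i<j\leq3).
\]
It is the arrangement of \cite[Example~5.3]{CDFV}, after the substitution
$x_i\mapsto(x_i-x_4)/2$ for $i\leq3$. It was found there by computer that
$\E$ is not tame, and that its logarithmic ideal has an embedded prime.
We need the following explicit description.

\begin{lemma}\label{lem:ER}
The module $\der(\E)/R\theta_E$ has generators $\theta_1,\dots,\theta_4$
and the single relation $\sum_kx_k\theta_k=0$. In particular, $\E$ is not
tame.
\end{lemma}

\begin{proof}
Put $q_i=x_i^2-x_4^2$. For $\{i,j,k\}=\{1,2,3\}$, let
\begin{align*}
\theta_k&=(x_i+x_j)(q_i\partial_i+q_j\partial_j-q_k\partial_k),\\
\theta_4&=2(x_2x_3x_4\partial_1+x_1x_3x_4\partial_2+x_1x_2x_4\partial_3
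+x_1x_2x_3\partial_4).
\end{align*}
Direct calculation shows that these are logarithmic, and that
$\sum_{k=1}^4x_k\theta_k=2x_1x_2x_3\theta_E$.

Let $\theta\in\der(\E)$. It preserves each ideal
$(x_i+x_4,x_i-x_4)=(x_i,x_4)$, so $\theta(x_4)\in(x_4,x_1x_2x_3)$. After
subtracting multiples of $\theta_E$ and $\theta_4$, we may assume that
$\theta(x_4)=0$. Then $\theta(x_i)=r_iq_i$ for some $r_i\in R$. Since
$q_i\equiv q_j$ modulo $x_i+x_j$, the remaining conditions say that
$r_i+r_j=2c_k(x_i+x_j)$ for some $c_k\in R$. The three sums $r_i+r_j$
determine the $r_i$, so $\theta=\sum_{k\leq3}c_k\theta_k$.

The quotient $\der(\E)/R\theta_E$ has rank $3$, so every relation is
proportional to $(x_1,\dots,x_4)$, and hence is a polynomial multiple of
it. The dual module $\Omega_0^1$ is the kernel of
$(x_1,\dots,x_4)\colon R^4\to R$, which has projective dimension $2$.
\end{proof}

The first example shows that the variety of critical points of a non-tame
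arrangement can be Cohen--Macaulay.

\begin{example}\label{ex:ER}
We claim that $\OSigma(\E)$ is Gorenstein. Put
$g_k=\langle\theta_k,\omega_0\rangle$. Since
$\langle\theta_E,\omega_0\rangle=0$, Lemma~\ref{lem:ER} gives
$I_0=(g_1,\dots,g_4)$ and $\sum_kx_kg_k=0$. By exactness of the Koszul
complex, $g=Tx$ for an alternating $4\times4$ matrix $T$ over $S_0$,
which we may take to be homogeneous.

Let $T'$ be the Pfaffian adjugate of $T$, the alternating matrix with
$T'T=\Pf(T)\cdot1$. Then $x_k\Pf(T)\in I_0$ for all $k$. Since
$\sqrt{I_0}$ is prime and does not contain $x_1$, the ideal
\[
\mathfrak p=(g_1,g_2,g_3,g_4,\Pf(T))
\]
lies between $I_0$ and $\sqrt{I_0}$. So it has codimension $3$. Ideals of
this form were studied by Huneke and Ulrich \cite{HU}. Up to signs, the
five generators are the $4\times4$ Pfaffians of the alternating matrix
\[
\begin{pmatrix}T'&x\\-x^{\rm t}&0\end{pmatrix}.
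\]
By the theorem of Buchsbaum and Eisenbud \cite{BE}, the submaximal
Pfaffians of an alternating matrix of odd size define a Gorenstein ring
whenever they generate an ideal of codimension $3$. So $S_0/\mathfrak p$
is Gorenstein, and in particular has no embedded primes. It agrees with
$B$ over $M$, where $B$ is reduced. Therefore $S_0/\mathfrak p=\OB$,
which proves the claim.

By Theorem~\ref{thm:CM}, the ring $B$ is not Cohen--Macaulay. So
$\Pf(T)$ is a nonzero element of $B$ which is killed by $\m$.
\end{example}

On the other hand, passing to the reduced structure does not always
restore the Cohen--Macaulay property.

\begin{example}\label{ex:generic}
Let $\B$ be the arrangement of ten hyperplanes obtained by adding a
generic hyperplane to $\E$. The proper localizations of $\E$ have rank at
most $3$, so they are tame. Proposition~\ref{prop:unstable} applies, with
$m=1$, and shows that the variety $\OSigma(\B)$ is not Cohen--Macaulay.
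\end{example}

Finally, Theorem~\ref{thm:kunneth} converts the embedded prime of
Example~\ref{ex:ER} into cohomology of the logarithmic complex.

\begin{example}\label{ex:parallel}
Let $z$ be any defining form of $\E$, and let $\E_m$ be the parallel
connection of $m$ copies of $\E$ along $z$. It has rank $3m+1$, and
$8m+1$ hyperplanes. We claim that
\[
H^p(\K(\E_m))\neq0\quad\text{if and only if}\quad 2m+2\leq p\leq3m+1.
\]
By \eqref{eq:KZ}, it is enough to show that $H_i(\ZZ(\E_m))$ vanishes for
$i\geq m$, and contains a copy of $\C=\C[z]/(z)$ for $0\leq i\leq m-1$.

For $m=1$, this follows from Proposition~\ref{prop:acyclic} and
Example~\ref{ex:ER}. For $m>1$, apply Theorem~\ref{thm:kunneth} to
$\E_{m-1}*\E$, and let $B=H_0(\ZZ(\E))$. The vanishing follows at once by
induction. The part of $B$ of degree zero in the variables $a_i$ is $R$,
so $\C[z]$ is a direct summand of the $\C[z]$-module $B$. Hence
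$H_i(\ZZ(\E_{m-1}))$ embeds in $H_i(\ZZ(\E_m))$, which settles the cases
$i\leq m-2$. In the remaining case,
\[
H_{m-1}(\ZZ(\E_m))\cong\tor_1^{\C[z]}\big(H_{m-2}(\ZZ(\E_{m-1})),B\big).
\]
Over $\C[z]$ the functor $\tor_1$ is left exact in each variable, so this
module contains $\tor_1^{\C[z]}(\C,\C)=\C$.

In particular, $\K(\E_2)$ is not a resolution, and $\E_2$ is an
arrangement of $17$ hyperplanes in $\C^7$. Products with Boolean
arrangements give such examples in every rank $\ell\geq7$, by
Lemma~\ref{lem:local}. So the tame hypothesis cannot be removed from
\cite[Theorem~3.5]{CDFV}. We have not decided whether acyclicity can fail
in rank $5$ or $6$.
\end{example}

\end{document}
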